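\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{fact}[theor]{Fact}

\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\es}{\emptyset}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}

\title[Finite rank from symmetry of dividing]
{Binary simple homogeneous structures have finite rank by symmetry of dividing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $T$ be the complete theory of a simple homogeneous structure with a finite binary relational vocabulary.
Koponen proved that $T$ is supersimple and that its SU-rank is at most $|S_2(T)|$.
We derive this in a few lines from quantifier elimination and the symmetry of dividing.
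The argument gives the bound $|S_2(T)| - 1$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent
By a {\em homogeneous} structure we mean a countably infinite structure $\mcM$, with a finite relational
vocabulary, in which all isomorphisms between finite substructures are restrictions of automorphisms.
It is {\em binary} if no relation symbol has arity greater than 2, and {\em simple} if its complete theory $T$ is simple.
Homogeneity implies that $T$ eliminates quantifiers \cite[Corollary 7.4.2]{Hod}.
Hence the set $S_m(T)$ of complete $m$-types over $\es$ is finite for every $m$.

Finiteness of rank is a basic ingredient of Lachlan's theory of stable homogeneous structures \cite{Lach}.
Koponen \cite[Theorem 1]{Kop} extended it to binary simple homogeneous structures, showing that they are
supersimple with SU-rank at most $|S_2(T)|$.
This article gives a short proof of her theorem, in the following slightly stronger form.

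\begin{theor}\label{main theorem}
Let $T$ be the complete theory of a binary simple homogeneous structure.
Then $\su(p) < |S_{2m}(T)|$ for all $0 < m < \omega$ and $p \in S_m(T)$.
In particular, $T$ is supersimple and its SU-rank is at most $|S_2(T)| - 1$.
\end{theor}

\noindent
The idea that every step of a dividing chain uses up a 2-type comes from \cite{Kop}.
There the 2-types are found by studying independence in a descending chain of homogeneous substructures.
The tools are Ramsey's theorem, Palac\'{i}n's result on finiteness of preweight \cite{Pal},
and a triviality property obtained from the independence theorem.

Three later results also imply that the rank is finite, and the first two are the closest to the present work.
Simon \cite[Lemma 7.1]{Sim} showed that every binary homogeneous structure has finite thorn-rank, by
obtaining distinct binary relations from the levels of a chain of $k$-inconsistent definable families.
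Onshuus and Simon \cite[Proposition 3.2]{OS} showed that rosy homogeneous structures of any arity have finite thorn-rank.
They attach a long Morley sequence to each step of a thorn-forking chain, find two such sequences with the same
type over $\es$, and use that the second half of each is a Morley sequence over its first half.
Either result gives finite SU-rank when combined with two further theorems: $\omega$-categorical theories
eliminate hyperimaginaries (see \cite{Cas, Wag}), and in simple theories which do so, forking and thorn-forking agree \cite{EO}.
(One can also carry out the argument of \cite{OS} directly for forking, using Morley sequences and local ranks.)
Finally, Baldwin, Freitag and Mutchnik \cite{BFM} proved that simple homogeneous structures of any arity are
1-based and of finite rank, distinguishing indiscernible sequences by ranks of canonical bases.

Like \cite{OS} and \cite{BFM}, we count types of indiscernible sequences.
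The simplification comes from the choice of sequences.
If $\tp(a/B\bar{c})$ divides over $B$ then, by symmetry, so does $\tp(\bar{c}/Ba)$.
The sequence which witnesses the {\em latter} consists of single elements, however long $\bar{c}$ is, so it has a 2-type.
In a binary structure it follows directly from the definition of dividing that this 2-type cannot
recur further up the chain.
Thus we need no Morley sequences, local ranks, thorn-forking, canonical bases, weight or independence theorem.
Unlike the arguments of \cite{OS} and \cite{BFM}, ours is confined to the binary case.

Section~\ref{Preliminaries} contains the definitions and the statement of symmetry.
The counting argument is given in Section~\ref{Auxiliary}, and Theorem~\ref{main theorem}
is read off from it in Section~\ref{Finiteness of rank}.

\section{Preliminaries}\label{Preliminaries}

\noindent
We work in a large saturated model $\mcN$ of a complete theory $T$, with universe $N$.
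Tuples $\bar{a}, \bar{c}, \ldots$ are finite and sets $B, C, \ldots$ are small.
They consist of elements of $N$ unless imaginaries are mentioned.
General references for simple theories are \cite{Cas, Wag}.

The type $\tp(\bar{c}/B\bar{a})$ {\em divides over $B$} if there are a formula $\varphi(\bar{x}, \bar{y})$
with parameters from $B$ and a $B$-indiscernible sequence $(\bar{a}_k : k < \omega)$ with $\bar{a}_0 = \bar{a}$
such that $\mcN \models \varphi(\bar{c}, \bar{a})$ and $\{\varphi(\bar{x}, \bar{a}_k) : k < \omega\}$ is inconsistent.
For $C \supseteq B$, the type $\tp(\bar{a}/C)$ divides over $B$ if $\tp(\bar{a}/B\bar{c})$ does for some $\bar{c} \in C$.

\begin{fact}\label{symmetry} {\rm (Kim \cite{Kim98})}
In a simple theory, forking coincides with dividing, and
$\tp(\bar{a}/B\bar{c})$ divides over $B$ if and only if $\tp(\bar{c}/B\bar{a})$ divides over $B$.
\end{fact}

\noindent
Symmetry of forking is in fact equivalent to simplicity \cite{Kim01}.

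Let $T$ be simple and $n < \omega$. Unwinding the definition of SU-rank, $\su(\bar{a}/B) \geq n$ means that there is a
{\em dividing chain} of length $n$, that is, sets $B = B_0 \subseteq \ldots \subseteq B_n$ such that
$\tp(\bar{a}/B_{i+1})$ divides over $B_i$ for every $i < n$.
The theory $T$ is {\em supersimple} if and only if all types of finite tuples over $\es$ have ordinal SU-rank.
The {\em SU-rank of $T$} is $\sup\{\su(p) : p \in S_1(T)\}$.

\begin{rem}\label{imaginaries}{\rm
In \cite{Kop} the sets $B_i$ may contain imaginaries. It is standard that this does not change the rank, for the following reason.
Compute ranks in $\mcN\meq$, and suppose that $B \subseteq N$ and $\su(\bar{a}/B) \geq n+1$.
Take $B \subseteq D \subseteq N\meq$ such that $\tp(\bar{a}/D)$ divides over $B$ and $\su(\bar{a}/D) \geq n$.
Take $B \subseteq C \subseteq N$ with $D \subseteq \dcl\meq(C)$.
As nonforking extensions exist, we can move $C$ over $D$ so that it is independent from $\bar{a}$ over $D$.
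Then $\tp(\bar{a}/C)$ divides over $B$, and $\su(\bar{a}/C) = \su(\bar{a}/D) \geq n$ because nonforking extensions preserve rank.
Repeating this step gives a dividing chain of length $n+1$ inside $N$.
}\end{rem}

\section{An auxiliary result about dividing}\label{Auxiliary}

\noindent
The next result concerns chains in which the new parameters divide with $\bar{a}$, rather than the other way around.
Simplicity is not assumed.

\begin{prop}\label{counting}
Suppose that $T$ eliminates quantifiers in a binary relational vocabulary.
Let $\bar{a}$ be an $m$-tuple and let $B_0 \subseteq \ldots \subseteq B_n$.
Assume that for every $i < n$ there is $\bar{c}_i \in B_{i+1}$ such that $\tp(\bar{c}_i/B_i\bar{a})$ divides over $B_i$.
Then $n < |S_{2m}(T)|$.
\end{prop}

\noindent
{\bf Proof.}
For each $i < n$ choose a formula $\varphi_i(\bar{x}, \bar{y})$ over $B_i$ and a $B_i$-indiscernible sequence
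$I_i$ beginning with $\bar{a}$ such that
\[
\mcN \models \varphi_i(\bar{c}_i, \bar{a}) \quad \text{and} \quad
\{\varphi_i(\bar{x}, \bar{a}') : \bar{a}' \in I_i\} \text{ is inconsistent.}
\]
Let $I_n$ be the constant sequence $\bar{a}, \bar{a}, \ldots$.
For $i \leq n$, let $r_i \in S_{2m}(T)$ be the common type of the increasing pairs from $I_i$.
It suffices to show that $r_0, \ldots, r_n$ are distinct.

Suppose that $i < j$ and $r_i = r_j$.
Then all terms of $I_i$ and $I_j$ realize $\tp(\bar{a}/B_i)$, and all increasing pairs from either sequence realize $r_i$.
An atomic formula over $B_i$ involves at most two elements, so it concerns either one term together with $B_i$,
or two terms and no parameters.
By quantifier elimination, $I_i$ and $I_j$ therefore have the same type over $B_i$. Hence
\begin{equation}\label{inconsistent}
\{\varphi_i(\bar{x}, \bar{a}') : \bar{a}' \in I_j\} \text{ is inconsistent.}
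\end{equation}
But $B_i$ and $\bar{c}_i$ are contained in $B_j$, so $\varphi_i(\bar{c}_i, \bar{y})$ belongs to $\tp(\bar{a}/B_j)$,
and every term of $I_j$ realizes this type.
Thus $\bar{c}_i$ satisfies the set in~(\ref{inconsistent}), a contradiction.
\hfill $\square$

\section{Finiteness of rank}\label{Finiteness of rank}

\subsection{Proof of Theorem~\ref{main theorem}}

Let $\bar{a}$ be an $m$-tuple with $\su(\bar{a}/\es) \geq n$, and let $\es = B_0 \subseteq \ldots \subseteq B_n$ be a dividing chain for $\bar{a}$.
For each $i < n$ there is $\bar{c}_i \in B_{i+1}$ such that $\tp(\bar{a}/B_i\bar{c}_i)$ divides over $B_i$.
By Fact~\ref{symmetry}, $\tp(\bar{c}_i/B_i\bar{a})$ divides over $B_i$, so Proposition~\ref{counting} gives $n < |S_{2m}(T)|$.
As $S_{2m}(T)$ is finite, we conclude that $\su(\bar{a}/\es) < |S_{2m}(T)| < \omega$.
This holds for every $m$, so $T$ is supersimple, and the case $m = 1$ bounds the SU-rank of $T$ by $|S_2(T)| - 1$.
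\hfill $\square$

\begin{rem}\label{sharpness}{\rm
The bound is attained for every positive value $n$ of the rank.
On the set of $n$-tuples of natural numbers, let $E_i$ be the relation of agreeing in the first $i$ coordinates, for $1 \leq i \leq n$.
This is a binary stable homogeneous structure.
The type of a pair is determined by the length of its longest common initial segment, so $|S_2(T)| = n+1$.
For an element $a$, let $e_i$ be its $E_i$-class, regarded as an imaginary.
Each $e_i$ is definable from $a$ and is not algebraic over $e_1, \ldots, e_{i-1}$.
Hence the sets $\{e_1, \ldots, e_i\}$, for $0 \leq i \leq n$, form a dividing chain for $a$, and the SU-rank is $n$.
}\end{rem}

\end{document}
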